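\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\alg}{\textnormal{\textsc{alg}}}
\newcommand{\lineal}{\textnormal{\textsc{lineal}}}
\newcommand{\La}{\Lambda_{\mathit{alg}}}
\newcommand{\Ll}{\Lambda_{\mathit{lin}}}
\newcommand{\Lb}{\Lambda_{\mathit{bil}}}
\newcommand{\wa}{\lambda_{\mathit{alg}}}
\newcommand{\wl}{\lambda_{\mathit{lin}}}
\newcommand{\tv}[1]{[#1]_{\mathrm v}}
\newcommand{\tn}[1]{[#1]_{\mathrm n}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\st}{\mathsf t}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\ev}{ev}
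\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Comb}{Comb}

\title{Exact simulations between call-by-value and call-by-name\\ algebraic $\lambda$-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assaf, D\'iaz-Caro, Perdrix, Tasson and Valiron connect the algebraic $\lambda$-calculus (\alg) and the linear-algebraic $\lambda$-calculus (\lineal) by a chain of simulations. These simulations do not reduce under $\lambda$, and some of them assume confluence or strong normalisation. We study how far the three restrictions can be lifted.

Over any commutative semiring, we give sound and complete translations between call-by-name and call-by-value with reduction under $\lambda$. Over a positive semiring, they also preserve and reflect convertibility. The confluence hypothesis can be dropped exactly when the semiring is positive. In the absence of zero divisors, positivity is also necessary and sufficient for all the languages of the chain to simulate one another exactly on all closed terms. Finally, for positive scalars we give a direct continuation-passing translation of the original \alg\ into the original \lineal. Over the nonnegative reals, we prove that no compositional translation in the opposite direction preserves and reflects normalisation.
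\end{abstract}

\section{Introduction}

Vaux's calculus \alg~\cite{Vaux} and Arrighi and Dowek's calculus \lineal~\cite{AD} both allow linear combinations of $\lambda$-terms. They disagree on three points. First, \alg\ passes an argument as it stands, whereas \lineal\ distributes the function over it. Second, abstraction is linear in \alg\ but not in \lineal. Third, \alg\ treats the module axioms as equalities, whereas \lineal\ orients them and guards several of them by side conditions.

Assaf, D\'iaz-Caro, Perdrix, Tasson and Valiron~\cite{ADPTV} compare the two calculi through four standardised languages $\wa^\to$, $\wa^=$, $\wl^\to$ and $\wl^=$, and show that these simulate one another. Their result has three limits. None of the languages reduces under $\lambda$, so the linearity of abstraction is lost. The simulation of algebraic equality by algebraic reduction assumes confluence. The link with $\lineal^*$, which is \lineal\ without reduction under $\lambda$, assumes strong normalisation. They also doubt that a straightforward continuation-passing style (CPS) translation can relate the original calculi~\cite[Section~2.1]{ADPTV}.

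We address these four points. A semiring is \emph{positive} if $\alpha+\beta=0$ implies $\alpha=\beta=0$. A simulation is \emph{exact} if the results of a translated term are precisely the translations of its results (Definition~\ref{def:sim}). A capital $\Lambda$ marks a calculus that reduces under $\lambda$. In particular, $\La^=$ is \alg.

\begin{theorem}\label{thm:main}
Let the scalars form a commutative semiring $R$.
\begin{enumerate}
\item \emph{Reduction under $\lambda$.} For every $R$, the calculi $\La^\to$ and $\Ll^\to$ simulate each other exactly. If $R$ is positive, both translations also preserve and reflect the convertibility of arbitrary terms.
\item \emph{No confluence hypothesis.} In each of $\wa$, $\wl$, $\La$ and $\Ll$, algebraic equality and algebraic reduction give every term the same results if and only if $R$ is positive.
\item \emph{No normalisation hypothesis.} Suppose that $R$ has no zero divisors. Then $\wa^\to$, $\wa^=$, $\wl^\to$, $\wl^=$ and $\lineal^*$ simulate one another exactly on closed terms if and only if $R$ is positive.
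\item \emph{The original calculi.} If $R$ is positive, a direct CPS translation from \alg\ to \lineal\ preserves and reflects normalisation, and computes the normal forms. If $R=\mathbb R_{\ge0}$, no compositional translation from \lineal\ to \alg\ preserves and reflects normalisation.
\end{enumerate}
\end{theorem}

In $\Ll$, left linearity applies to every argument, whereas in $\wl$ it applies only to values. Some such change is necessary: Theorem~\ref{thm:no} shows that (1) fails for $\wl$ extended under $\lambda$.

\subsection*{Related works}

The closest results are those of~\cite{ADPTV} and of Assaf and Perdrix~\cite{AP}. As they do, we prove soundness with Plotkin's colon technique~\cite{Plotkin} and completeness with an inverse translation, after Sabry and Wadler~\cite{SW}. One completeness theorem in those two papers needs a correction, which we explain in Example~\ref{ex:zero}.

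Our call-by-name translation treats continuations as stacks, following Streicher and Reus~\cite{SR}. On pure terms it is a Church encoding of the translation into the stack calculus of Carraro, Ehrhard and Salibra~\cite{CES}, with variables $\eta$-expanded as in~\cite{HD}. We use it because it turns all the linearity axioms of \alg\ into $\beta_v$-equalities. Our call-by-value translation is related to Girard's, which Guerrieri and Manzonetto~\cite{GM} prove equationally complete for pure terms, with the bang calculus as target.

Parallel reduction and complete developments~\cite{Tak} were adapted to linear combinations in~\cite{ER,Vaux}. The case of $\La$ in Theorem~\ref{thm:main}(2) follows quickly from that work, and we include it because the other proofs use it. Alberti~\cite{Alb} observed that a restricted reduction for \alg\ is not locally confluent; Example~\ref{ex:nonconf} is in the same spirit. Kerinec and Vaux Auclair~\cite{KV} showed that the splitting of coefficients makes conservativity proofs delicate. The mixtures of Appendix~\ref{app:mix} are inspired by their ``mashups''. We also borrow the ideas of normalisation by evaluation~\cite{BS} and of delayed computations~\cite{Cap}.

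\subsection*{Plan of the paper}

Section~\ref{sec:lang} defines the languages. Section~\ref{sec:eq} proves part (2) of Theorem~\ref{thm:main}, and Sections~\ref{sec:v}--\ref{sec:nc} prove part (1). Sections~\ref{sec:orig} and~\ref{sec:weak} prove parts (4) and (3). Section~\ref{sec:disc} lists what remains open. The longer technical proofs are in the appendix.

\section{The languages}\label{sec:lang}

Throughout, $R$ is a commutative semiring with $0\ne1$. Terms, taken up to renaming of bound variables, are given by
\[ M,N,L ::= x\mid \lambda x.M\mid MN\mid 0\mid \alpha\cdot M\mid M+N \qquad(\alpha\in R).\]
A \emph{base term} $B$ is a variable or an abstraction. A \emph{combination} of given terms, its \emph{leaves}, is built from them with $0$, $\alpha\cdot{}$ and $+$. A map is \emph{homomorphic} if it commutes with these three constructors. A \emph{value} is a combination of base terms. We write $I=\lambda x.x$.

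\subsection{The original setting}

The \emph{module rules} are the associativity and commutativity of $+$, used in both directions (AC), and
\[\begin{array}{ll}
\text{(Sim)}& 0+M\to M,\quad 0\cdot M\to0,\quad \alpha\cdot0\to0,\\
& \alpha\cdot(\beta\cdot M)\to(\alpha\beta)\cdot M,\quad \alpha\cdot(M+N)\to\alpha\cdot M+\alpha\cdot N,\\
\text{(Unit)}& 1\cdot M\to M,\\
\text{(Fac)}& \alpha\cdot M+\beta\cdot M\to(\alpha+\beta)\cdot M,\quad \alpha\cdot M+M\to(\alpha+1)\cdot M,\\
& M+M\to(1+1)\cdot M.
\end{array}\]
The \emph{linearity rules} are
\[\begin{array}{llll}
\text{(Left)}&0L\to0,&(\alpha\cdot M)L\to\alpha\cdot(ML),&(M+N)L\to ML+NL,\\
\text{(Right)}&L0\to0,&L(\alpha\cdot M)\to\alpha\cdot(LM),&L(M+N)\to LM+LN,\\
\text{(Abs)}&\lambda x.0\to0,&\lambda x.(\alpha\cdot M)\to\alpha\cdot\lambda x.M,&\lambda x.(M+N)\to\lambda x.M+\lambda x.N.
\end{array}\]
Module and linearity rules are called \emph{algebraic}. The rule $\beta$ is $(\lambda x.M)N\to M[x:=N]$, and $\beta_v$ is its restriction to base terms $N$. A term is \emph{normal} if only (AC) applies to it and to its AC-variants.

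The calculus \alg\ has $\beta$ in all contexts, and takes the module rules, (Left) and (Abs) as equalities. The calculus \lineal\ has $\beta_v$, the module rules, (Left) and (Right) in all contexts, under two side conditions:
\begin{itemize}
\item (Fac) and the scalar cases of (Left) and (Right) require $M$ to be closed and normal;
\item the sum cases of (Left) and (Right) require $M+N$ to be closed and normal.
\end{itemize}
The calculus $\lineal^*$ is defined in the same way without reduction under $\lambda$, so that all its abstractions are normal.

\subsection{Standardised algebraic $\lambda$-calculi}

Each calculus below has all the module rules, without side conditions.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
 & Further rules & Contexts\\\hline
$\wa$ & $\beta$, (Left) & sums, scalars, $[\ ]N$\\
$\wl$ & $\beta_v$, (Left) for values $L$, (Right) for base $L$ & the same, and $V[\ ]$ for values $V$\\\hline
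$\La$ & $\beta$, (Left), (Abs) & all\\
$\Ll$ & $\beta_v$, (Left), (Right) for base $L$ & all\\
$\Lb$ & $\beta_v$, (Left), (Right) & all\\\hline
\end{tabular}
\end{center}
The first two are the \emph{weak} calculi of~\cite{ADPTV}, and we call the other three \emph{full}. A superscript $\to$ means that the algebraic rules are oriented. A superscript $=$ means that they may also be used backwards. Arrows and the word ``normal'' refer to the oriented version unless we say otherwise. Both versions have the same convertibility relation, written $\simeq$. The auxiliary calculus $\Lb^\to$ contains $\Ll^\to$ and \lineal.

\begin{definition}\label{def:sim}
In a full calculus or in \lineal, a \emph{result} of $M$ is a normal term to which $M$ reduces, taken up to AC. In a weak calculus or in $\lineal^*$, it is a value to which $M$ reduces, taken as a vector in the free module on base terms. In a calculus with superscript $=$, these reductions may use backward algebraic steps.

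A translation $\mathcal T$ is \emph{compositional} if it translates each constructor by a fixed context, and may finally put the whole term in one more fixed context. Holes may be repeated and may carry fixed substitutions. Each $\alpha\cdot{}$ counts as a separate constructor.

An \emph{exact simulation} is a compositional translation $\mathcal T$ with an injective map $\Psi$ on results, such that the results of $\mathcal T(M)$ are exactly the images under $\Psi$ of the results of $M$.
\end{definition}

\subsection{Discussion on consistency and confluence}\label{sec:conf}

Let $Y=\omega\omega$ with $\omega=\lambda x.(I+xx)$, so that $Y\to I+Y$. Let $\Omega=\delta\delta$ with $\delta=\lambda x.xx$.

\begin{example}\label{ex:nonconf}
Positivity does not imply confluence. Over $\mathbb N$ or $\mathbb R_{\ge0}$, in $\wa^\to$ or $\wl^\to$, the term $Y+Y$ reduces both to $2\cdot Y$ and to $I+2\cdot Y$. Every further reduct has a single leaf $Y$, of weight $2$. The weight of $I$ therefore stays even on one side and odd on the other. So Theorems~3.3 and~3.4 of~\cite{ADPTV} do not apply to these languages.
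\end{example}

\begin{example}\label{ex:zero}
The term $0\,\Omega$ reduces to $0$ in $\lineal^*$, and only to itself in $\wl^\to$. Thus, without normalisation, these languages must be compared through a translation.

The same term refutes the completeness statement~\cite[Theorem~3.17]{ADPTV}, also found in~\cite{AP}. Its CPS translation there has the form $\lambda k.0K$, which reduces to $0$ when applied to a continuation. The proof given there uses (Left) with an argument that need not be a value. Section~\ref{sec:weak} supplies a complete translation.
\end{example}

We replace confluence by a property of canonical forms. Fix a full calculus. The \emph{linear positions} are those from which its rules extract combinations: the function position, the body of an abstraction in $\La$, every argument in $\Lb$, and the argument of a base term in $\Ll$.

A \emph{simple} term is a variable, abstraction or application whose immediate subterms are simple in linear positions and distributed elsewhere. A \emph{distributed} term is $0$ or a sum of terms $s$ or $\alpha\cdot s$, with $s$ simple and $\alpha\ne0$. It is \emph{canonical} if no coefficient $1$ is written and the simple terms in each of its sums are distinct up to AC.

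Up to AC, canonical terms form the free module on canonical simple terms. Every constructor acts on this module, by linear extension in its linear positions. This defines a map $\can$ from terms to canonical terms, which is invariant under the algebraic rules. By structural induction, $M$ reduces to a distributed term using (AC), (Sim) and linearity rules, and then to $\can M$ using module rules. Substitution on canonical terms is ordinary substitution followed by $\can$. In call-by-value we substitute only base terms, and ``$\beta$-redex'' means $\beta_v$-redex.

A term is \emph{pre-normal} if it has no $\beta$-redex and no linearity redex. Module rules preserve this property. The normal terms are the canonical pre-normal terms.

Parallel reduction consists of a relation $\triangleright$ from canonical simple terms to canonical terms, and a relation $\Rightarrow$ on canonical terms. The first is given by
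\[ x\triangleright x,\qquad \lambda x.\rho\triangleright\lambda x.\rho',\qquad \rho\tau\triangleright\rho'\tau',\qquad (\lambda x.\rho)\tau\triangleright\rho'[x:=\tau'],\]
the last clause being for $\beta$-redexes. In each clause, $\rho$ and $\tau$ are related to $\rho'$ and $\tau'$ by $\triangleright$ in linear positions and by $\Rightarrow$ elsewhere. The second is given by $\sum a_is_i\Rightarrow\sum a_i\sigma_i$ whenever $s_i\triangleright\sigma_i$ for all $i$. The $s_i$ need not be distinct.

The \emph{development} $\dev$ is the linear map that sends a $\beta$-redex $(\lambda x.\rho)\tau$ to $(\dev\rho)[x:=\dev\tau]$ and commutes with the outer constructor of every other simple term.

\begin{lemma}\label{lem:dev}
In each full calculus:
\begin{enumerate}
\item if $M\simeq N$, then $\can M$ and $\can N$ have a common $\Rightarrow^*$-reduct;
\item if $\sigma\Rightarrow^n\tau$, then $\tau\Rightarrow^*\dev^n\sigma$;
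\item for every $n$, each $M$ reduces without (Unit) and (Fac) to a distributed term whose canonical form is $\dev^n(\can M)$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix~\ref{app:dev}. \end{proof}

\section{Simulations}

\subsection{Algebraic reduction versus algebraic equality}\label{sec:eq}

\begin{theorem}\label{thm:eq}
In each of the five standardised calculi, the versions $\to$ and $=$ give every term the same results if and only if $R$ is positive.
\end{theorem}

We treat the full and the weak calculi separately.

\begin{lemma}\label{lem:full}
Let $R$ be positive, and let $M\simeq N$ in a full calculus, with $N$ normal. Then $M$ reduces without (Unit) and (Fac) to a pre-normal distributed term $N'$ with $\can N'=N$. In particular, $M\to^*N$.
\end{lemma}
\begin{proof}
By positivity, if all $a_i$ are nonzero, every $s_i$ is in the support of $\sum a_is_i$. Two facts follow by induction. A normal term $\Rightarrow$-reduces only to itself. A distributed term whose canonical form is normal has no $\beta$-redex.

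By Lemma~\ref{lem:dev}(1) and the first fact, $\can M\Rightarrow^nN$ for some $n$. Part (2) then gives $\dev^n(\can M)=N$. Conclude with part (3) and the second fact.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $R$ be positive. In $\wa^=$ and $\wl^=$, every term has at most one result, and oriented reduction reaches it.
\end{lemma}
\begin{proof} We use an evaluator with bounded recursion depth. See Appendix~\ref{app:fuel}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The two lemmas prove sufficiency. Suppose that $\alpha+\beta=0$ with $\alpha\ne0$. Then
\begin{equation}\label{eq:two}
\alpha\cdot Y+\beta\cdot Y\to^*0\qquad\text{and}\qquad \alpha\cdot Y+\beta\cdot Y\to^*\alpha\cdot I.
\end{equation}
The first reduction is algebraic. Hence $0$ has the result $\alpha I$ under algebraic equality, although it has no oriented reduction.
\end{proof}

\subsection{Call-by-name simulates call-by-value}\label{sec:v}

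Let $\sa=\lambda f\lambda n\lambda z.nf$. The translation from $\Ll$ to $\La$ is the homomorphic map with
\[\tv x=\lambda k.kx,\qquad \tv{\lambda x.M}=\lambda k.k(\lambda x.\tv M),\qquad \tv{MN}=\tv M\,\sa\,\tv N\,I.\]
The last argument $I$ is a tag, which will let us parse reducts.

Results are translated by a homomorphic map $\natural$ on pre-normal terms. Writing $A$ for an application, we set
\[B^\natural=\lambda k.k\,\psi B,\qquad (xB)^\natural=x\,\psi B,\qquad (BA)^\natural=A^\natural\,\psi B,\qquad (AN)^\natural=A^\natural\,\sa\,N^\natural I.\]
Here $\psi x=x$, and $\psi(\lambda x.N)$ is $N^\natural$ with $\lambda x$ prefixed to each leaf.

\begin{theorem}[Simulation]\label{thm:vs}
If $M\to^*N$ in $\Ll$ with $N$ normal, then $\tv M\to^*N^\natural$ in $\La$. For arbitrary terms, $M\simeq N$ implies $\tv M\simeq\tv N$.
\end{theorem}
\begin{proof}
Let $D\star W$ be $D$ with each leaf $L$ replaced by $LW$. Define $D*D'$ to be homomorphic in $D$, with $(\lambda k.kW)*D'=D'\star W$ when $k$ is not free in $W$, and $L*D'=L\sa D'I$ for other leaves. By (Left) and $\beta$,
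\[DW\to^*D\star W\qquad\text{and}\qquad D\sa D'I\to^*D*D'.\]
Both operations preserve reduction in each argument. Indeed, a module step in the outer combination is copied, and a step in a leaf is copied and then followed by the reductions just displayed.

Define $M^\circ$ like $\tv M$, except that $(MN)^\circ=M^\circ*N^\circ$. Then $\tv M\to^*M^\circ$. We claim that $M\to N$ implies $M^\circ\to^*N^\circ$. By the previous paragraph it suffices to consider steps at the root. A module step becomes the same step. The two sides of a linearity rule have the same image. For $\beta_v$, write $B^\circ=\lambda k.kW$. Then
\[((\lambda x.M)B)^\circ=(\lambda k.kW)(\lambda x.M^\circ)\to^2M^\circ[x:=W]=(M[x:=B])^\circ.\]
This proves the claim, and hence the statement on $\simeq$. If $N$ is normal, then $N^\circ\to^*N^\natural$ by contracting the redexes $(\lambda k.kW)x$ and applying (Abs).
\end{proof}

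\subsection{Completeness of the call-by-value to call-by-name simulation}

\begin{theorem}[Completeness]\label{thm:vc}
The map $\natural$ sends normal terms injectively to normal terms. Every result of $\tv M$ in $\La^\to$ is $N^\natural$ for a result $N$ of $M$ in $\Ll^\to$. If $R$ is positive, then $\tv M\simeq\tv N$ implies $M\simeq N$.
\end{theorem}

Write $\Comb(\dots)$ for the combinations of the listed leaves. Translated terms belong to the class $D$ of the following grammar, in which $k,n,z$ occur only where shown.
\[\begin{array}{ll}
W::=x\mid F & F::=\Comb(\lambda x.D)\\
D::=\Comb(T\mid\lambda k.kW) & T::=XW\mid QI\\
X::=\Comb(T\mid x\mid\lambda x.D)\qquad & Q::=\Comb(PD\mid\lambda z.D)\\
P::=\Comb(D\sa\mid\sa W\mid\lambda n\lambda z.nW)
\end{array}\]
Each class is unambiguous, because $I$ is not a $W$ and $\sa$ is not a $D$. Every $D$ and every $W$ is also an $X$. The classes are closed under substitution of a $W$ for a variable.

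We define an inverse translation $|\cdot|$, which we call the \emph{reading}. For the class $X$ we define instead a term $X@B$ for each base term $B$. Both maps are homomorphic, except that $|F|=\lambda y.(F@y)$ with $y$ fresh.
\[\begin{array}{lll}
x@B=xB & T@B=B\,|T| & (\lambda x.D)@B=|D|[x:=B]\\
|x|=x & |XW|=X@|W| & |QI|=|Q|\\
|PD|=|P|\,|D| & |\lambda z.D|=|D\sa|=|D|\quad & |\lambda k.kW|=|\sa W|=|\lambda n\lambda z.nW|=|W|
\end{array}\]
Note that $|W|$ is always a base term. By induction, $|\tv M|=M$ and $|N^\natural|=N$.

\begin{lemma}\label{lem:vinv}
If $D\to D'$ in $\La$, then $D'$ is in the class $D$ and $|D|\to^*|D'|$ in $\Ll$.
\end{lemma}
\begin{proof}
We use three facts.
\begin{enumerate}
\item[(a)] $|W|B\to^*W@B$, by at most one $\beta_v$ step.
\item[(b)] $B|D|\to^*D@B$, by (Right), since $(\lambda k.kW)@B=B|W|$.
\item[(c)] $|D|[x:=|W|]\to^*|D[x:=W]|$. This is proved by simultaneous induction for all classes, using $X@y$ for the class $X$. The only nontrivial case is $x@y$, which is (a).
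\end{enumerate}
We show that a $T$ reduces to a $D$, that the other classes are closed under reduction, and that readings reduce accordingly. The possible steps are as follows.
\begin{itemize}
\item A module step is read as the same step.
\item A (Left) step at $PD$ is read as a (Left) step. A (Left) step at $XW$, $QI$ or $D\sa$ does not change the reading. Neither does an (Abs) step at $\lambda x.D$ or $\lambda z.D$.
\item The step $(\lambda x.D)W\to D[x:=W]$ is covered by (c).
\item The step $(\lambda n\lambda z.nW)D\to\lambda z.DW$ is covered by (b).
\item The steps $(\lambda z.D)I\to D$, $(\lambda k.kW)\sa\to\sa W$ and $\sa W\to\lambda n\lambda z.nW$ do not change the reading.
\end{itemize}
The clauses of the reading preserve reduction, since reduction in $\Ll$ is stable under contexts and under substitution of base terms. When a leaf $T$ of an $X$ reduces to $D$, use $B|T|\to^*B|D|\to^*D@B$.
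\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
For normal $N$, the term $N^\natural$ is distributed and has no $\beta$-redex. Its sums have distinct summands because their readings are distinct. So it is normal, and it determines $N$.

Conversely, the leaves of a normal $D$ have the forms $\lambda k.kW$, $xW$, $TW$ and $T\sa D'I$. By induction, $|D|$ is pre-normal and $D=|D|^\natural$. A module redex in $|D|$, other than (AC), would give one in $D$, so $|D|$ is normal. If $\tv M\to^*D$, Lemma~\ref{lem:vinv} gives $M\to^*|D|$.

Now let $R$ be positive. In a step $\sum a_is_i\Rightarrow\sum a_i\sigma_i$, discard the zero coefficients. Every remaining $s_i$ is a summand of the left side, and $\sigma_i=s_i$ if $s_i$ has no $\beta$-redex. By induction, the step can be carried out by oriented steps and \emph{splittings}. A splitting replaces a summand $as$ by $\sum a_j\cdot s$, where $\sum a_j=a$. It is needed only in the whole term or in an argument, and only when $s$ contains a $\beta$-redex.

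In the grammar such a position has class $D$ or $F$. A splitting there stays in the grammar and preserves the reading up to $\simeq$. If $\tv M\simeq\tv N$, Lemma~\ref{lem:dev}(1) therefore gives a common reduct $D$ with $M\simeq|D|\simeq N$.
\end{proof}

\subsection{Call-by-value simulates call-by-name}\label{sec:n}

To validate (Abs), a translated abstraction must be able to run its body before its argument is known. We therefore pass it a stack, from which it fetches the argument on demand. Put
\[\st=\lambda a\lambda b.a,\qquad \sff=\lambda a\lambda b.b,\qquad \pr{M,N}=\lambda c.cMN,\qquad \widehat E=\lambda c.Ec.\]
Longer tuples are nested to the right. The translation is
\[\begin{array}{ll}
\tn x=\lambda k.x\widehat k & \tn 0=\lambda k.0\\
\tn{\lambda x.M}=\lambda k.(\tn M[x:=k\st])\,\widehat{k\sff}\qquad & \tn{\alpha\cdot M}=\lambda k.\alpha\cdot(\tn M\widehat k)\\
\tn{MN}=\lambda k.\tn M\pr{\tn N,\widehat k} & \tn{M+N}=\lambda k.(\tn M\widehat k+\tn N\widehat k).
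\end{array}\]
A pre-normal term $N$ of $\La$ is a combination of leaves $\lambda x_0\dots\lambda x_{n-1}.yN_1\cdots N_m$. Let $N^\flat=\lambda k.C$, where $C$ is obtained by replacing each such leaf by
\[\bigl(y\,\pr{N_1^\flat,\dots,N_m^\flat,\widehat{k\sff^n}}\bigr)[x_i:=k\sff^i\st]_{i<n}.\]
Here $k\sff^i$ is $k$ applied to $i$ copies of $\sff$.

\begin{theorem}[Simulation]\label{thm:ns}
If $M\to^*N$ in $\La$ with $N$ pre-normal, then $\tn M\to^*N^\flat$. For arbitrary terms, $M\simeq N$ implies $\tn M\simeq\tn N$. In both cases the target uses only $\beta_v$ and those module rules that are used in the source.
\end{theorem}

\begin{example}
The translations of $\lambda x.(x+y)$ and of $\lambda x.x+\lambda x.y$ both reduce, by $\beta_v$ alone, to $\lambda k.(k\st\,\widehat{k\sff}+y\,\widehat{k\sff})$.
\end{example}

Translated terms belong to the class $S$ of the grammar
\[\begin{array}{ll}
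S::=\lambda k.C & C::=\Comb(HK)\\
H::=x\mid S\mid E\st\mid\st SK\mid(\lambda b.S)K\qquad & E::=k\mid K\mid E\sff\mid\sff SK\mid IK\\
K::=\lambda c.J & J::=cSK\mid Ec.
\end{array}\]
Source variables $x$ and stack variables $k$ come from disjoint sets, and $b,c$ occur only where shown. Each class is unambiguous, because $\st$, $\sff$ and $c$ are not in the class $K$. The classes are closed under the substitutions $[x:=H]$ and $[k:=E]$.

Every argument in the grammar is a base term, so $\beta$ and $\beta_v$ agree on it. The rules (Left) and (Right) never apply. Apart from module steps in a $C$, the only steps are
\begin{gather}
(\lambda k.C)K\to C[k:=K],\label{eq:main}\\
(\lambda c.J)u\to J[c:=u],\quad \st SK\to(\lambda b.S)K\to S,\quad \sff SK\to IK\to K,\label{eq:proj}
\end{gather}
where $u$ is $\st$, $\sff$ or a variable $c'$. Thus every class is closed under reduction in $\Lb$.

Define $M:E$ to be homomorphic in $M$, with $M^\circ=\lambda k.(M:k)$ and
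\[x:E=x\widehat E,\qquad MN:E=M:\pr{N^\circ,\widehat E},\qquad (\lambda x.M):E=(M:E\sff)[x:=E\st],\]
where $x$ is not free in $E$ in the last clause. By induction, $M:E=(M:k)[k:=E]$.

\begin{lemma}\label{lem:colon}
The following reductions use only $\beta_v$.
\begin{enumerate}
\item $M^\circ K\to M:K$ and $M:\widehat E\to^*M:E$.
\item $\tn M\to^*M^\circ$.
\item $(M:E)[x:=N^\circ]\to^*M[x:=N]:E[x:=N^\circ]$.
\end{enumerate}
\end{lemma}
\begin{proof}
All terms are in the grammar, so we may argue with $\beta$, which is stable under every substitution. For (1), each free occurrence of $k$ in $M:k$ is applied to some $u$, and $\widehat Eu\to Eu$. Part (2) follows from (1) by induction on $M$.

Part (3) is an induction on $M$, for all $E$. The case $M=x$ is (1). For $M_1M_2$, apply the hypothesis to $M_1$, and then to $M_2$ in each copy of $M_2^\circ$. For $\lambda y.M_1$, apply it to $M_1:E\sff$, and then substitute for $y$. The other cases are immediate.
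\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
We show that $M\to N$ implies $M:E\to^*N:E$ for all $E$. The clauses for ``$:$'' preserve reduction, so consider a step at the root. The two sides of (Left) or (Abs) have the same image, and a module step becomes the same step. For $\beta$, let $K=\pr{N^\circ,\widehat E}$. By Lemma~\ref{lem:colon},
\[(\lambda x.M)N:E=(M:K\sff)[x:=K\st]\to^*(M:\widehat E)[x:=N^\circ]\to^*M[x:=N]:E.\]
Lemma~\ref{lem:colon}(2) now gives the statement on $\simeq$. If $N$ is pre-normal, then $N^\circ\to^*N^\flat$ by contracting $\widehat K\to K$ for each pair $K$.
\end{proof}

\subsection{Completeness of the call-by-name to call-by-value simulation}\label{sec:nc}

\begin{theorem}[Completeness]\label{thm:nc}
Take $\Ll$ or $\Lb$ as target. The map $\flat$ sends normal terms injectively to normal terms. Every normal reduct of $\tn M$ is $N^\flat$ for a result $N$ of $M$ in $\La^\to$. If $R$ is positive, then $\tn M\simeq\tn N$ implies $M\simeq N$.
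\end{theorem}

Attach fresh source variables $k_0,k_1,\dots$ to each stack variable $k$. A \emph{frame based at $k$} is a tuple $\pi=(N_1,\dots,N_m;k,n)$. It represents the stream $N_1,\dots,N_m,k_n,k_{n+1},\dots$. Define $\hd\pi$, $\tl\pi$ and $N::\pi$ accordingly, so that $\hd(;k,n)=k_n$ and $\tl(;k,n)=(;k,n+1)$. Put
\[\pi\{M\}=\lambda k_0\dots\lambda k_{n-1}.MN_1\cdots N_m,\]
where variable capture is intended. We read the classes $S,C,H$ as source terms, homomorphically on $C$, and the classes $E,K,J$ as frames:
\[\begin{array}{lll}
|x|=x & |\lambda k.C|=|C| & |HK|=|K|\{|H|\}\\
|E\st|=\hd|E| & |\st SK|=|(\lambda b.S)K|=|S|\quad & |k|=(;k,0)\\
|E\sff|=\tl|E|\quad & |\sff SK|=|IK|=|K| & |\lambda c.J|=|J|\\
|Ec|=|E| & |cSK|=|S|::|K|.
\end{array}\]
A term is \emph{well formed} if each of its subterms $\lambda k.C$ of class $S$ satisfies two conditions:
\begin{itemize}
\item[(W1)] for each leaf $HK$ of $C$, the frame $|K|$ is based at $k$;
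\item[(W2)] no $k_i$ is free in $|C|$.
\end{itemize}
If $X$ is well formed and $k_i$ is free in $|X|$, or $|X|$ is based at $k$, then $k$ is free in $X$. The substitution $[x:=k\st]$ is read as $[x:=k_0]$. Hence, by induction, $\tn M$ and $N^\flat$ are well formed, with $|\tn M|=M$ and $|N^\flat|=N$.

\begin{lemma}\label{lem:subst}
Let $X$ and $K$ be well formed, with $X$ not of class $C$. Let $\pi=|K|$, and let $\theta$ send each $k_i$ to $\hd(\tl^i\pi)$. Then $X[k:=K]$ is well formed. Its reading is obtained from $|X|$ by applying $\theta$ to the terms and, if $|X|$ is a frame ending in $(;k,n)$, replacing that end by $\tl^n\pi$.
\end{lemma}
\begin{proof}
By induction on $X$. The operation described commutes with $\hd$, $\tl$ and $::$, which settles all cases but $X=\lambda l.C$ of class $S$. In that case choose $l$ distinct from $k$ and not free in $K$. By (W1) the leaves of $C$ are based at $l$. Their readings bind only variables $l_i$, which $\theta$ neither changes nor introduces. So the new reading is $|C|\theta$, and (W1) and (W2) still hold.
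\end{proof}

\begin{lemma}\label{lem:ninv}
If $S$ is well formed and $S\to S'$ in $\Lb$, then $S'$ is well formed and $|S|\to^*|S'|$ in $\La$.
\end{lemma}
\begin{proof}
The steps~\eqref{eq:proj} do not change the reading. A module step is read as the same step.

Consider a step~\eqref{eq:main} at a leaf of the body of an abstraction $\lambda j$. By (W1), $\pi=|K|$ has the form $(N_1,\dots,N_m;j,p)$. The redex is read as $\pi\{|C|\}$. By (Left) and (Abs), the context $\pi\{\ \}$ distributes over the leaves of $C$. Each leaf is read as some $\lambda k_0\dots\lambda k_{n-1}.Q$, and so yields
\[\lambda j_0\dots\lambda j_{p-1}.(\lambda k_0\dots\lambda k_{n-1}.Q)N_1\cdots N_m.\]
By (W2) for $k$, no $k_i$ with $i\ge n$ is free in $Q$. By (W2) for $j$, no $j_q$ with $q\ge p$ is free in $Q$ or in any $N_i$. Hence this term $\beta$-reduces to
\[\lambda j_0\dots\lambda j_{p-1}.(Q\theta)N_{n+1}\cdots N_m\quad\text{if }n\le m,\qquad \lambda j_0\dots\lambda j_{p+n-m-1}.Q\theta\quad\text{if }n>m.\]
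In the second case we have renamed the remaining binders $k_{m+i}$ to $j_{p+i}$. In both cases the term is $(\tl^n\pi)\{Q\theta\}$. By Lemma~\ref{lem:subst}, this is the reading of the corresponding leaf of $C[k:=K]$, and that leaf is based at $j$.

Finally, the reading of a surrounding term preserves reduction, entry by entry in frames, and the bases and indices of frames are unchanged. Reduction creates no free variables. So (W1) and (W2) persist.
\end{proof}

With algebraic equality, reduction can leave the grammar. Over $\mathbb Q_{\ge0}$, for instance, the body of $\lambda c.cSK$ can be split into two halves that are then reduced differently. The next lemma handles this.

\begin{lemma}\label{lem:mix}
Let $R$ be positive. If $\can\tn M$ and $\can\tn N$ have a common $\Rightarrow^*$-reduct in $\Lb$, then $M\simeq N$ in $\La$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:mix}. \end{proof}

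\begin{proof}[Proof of Theorem~\ref{thm:nc}]
For normal $N$, the term $N^\flat$ is distributed and has no $\beta$-redex, and its reading is $N$. As for $\natural$, it is therefore normal and determines $N$.

In a well-formed $S$ without $\beta$-redexes, every head $H$ is $x$ or $k\sff^i\st$, and every stack is a pair or $\widehat{k\sff^n}$. If such an $S$ is a reduct of $\tn M$, it follows by induction that $|S|$ is pre-normal and $S=|S|^\flat$. Lemma~\ref{lem:ninv} gives $M\to^*|S|$. If $S$ is normal then so is $|S|$, since $\flat$ preserves module redexes.

Convertibility in $\Ll$ implies convertibility in $\Lb$. The last statement thus follows from Lemmas~\ref{lem:dev}(1) and~\ref{lem:mix}.
\end{proof}

Theorems~\ref{thm:vs}, \ref{thm:vc}, \ref{thm:ns} and~\ref{thm:nc} prove Theorem~\ref{thm:main}(1). For positive $R$, Theorem~\ref{thm:eq} extends the exact simulations to $\La^=$ and $\Ll^=$.

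\subsection{The original calculi}\label{sec:orig}

The only guarded rule of \lineal\ used in Theorem~\ref{thm:ns} is (Fac), and Lemma~\ref{lem:full} postpones it to the end.

\begin{theorem}[Direct simulation]\label{thm:direct}
Let $R$ be positive.
\begin{enumerate}
\item A term $M$ has a normal form in \alg\ if and only if $\tn M$ has one in \lineal. If $N$ is the normal form of $M$, then $\tn M$ has a normal form equal to $N^\flat$ up to the module axioms.
\item There are a closed pure term $\kappa_0$ and an injection $\code_0$ from closed normal terms of \alg\ to normal terms of \lineal\ with the following property. For closed $M$, the term $\mathcal T(M)=(\tn M+\lambda k.0)\,\kappa_0$ has a normal form in \lineal\ if and only if $M$ has a normal form $N$ in \alg, and then $\mathcal T(M)\to^*\code_0N$.
\item Let $R=\mathbb N$, and let $\widetilde M$ be $M$ with every $n\cdot L$ expanded into a sum of $n$ copies. Then $M\simeq N$ in \alg\ if and only if $\tn{\widetilde M}\simeq\tn{\widetilde N}$ in \lineal.
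\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $N'$ from Lemma~\ref{lem:full} and remove its coefficients $1$ by (Unit). By Theorem~\ref{thm:ns}, $\tn M\to^*N'^\flat$ in \lineal. Every summand in $N'^\flat$ has a free stack variable, so (Fac) does not apply and the term is normal. It equals $N^\flat$ up to the module axioms.

Conversely, let $S$ be a normal form of $\tn M$ in \lineal. It has no $\beta$-redex. By the proof of Theorem~\ref{thm:nc}, $M$ reduces to the pre-normal term $|S|$, and hence to a normal term.

(2) We turn all summands into closed terms, so that (Fac) applies. Represent the integer $0$ by $I$, and $n+1$ by $\lambda z.n$. Choose closed pure abstractions $\mathsf s$ and $\mathsf w$ such that, for all base terms $n$ and $K$, $\beta_v$ gives
\begin{align*}
\mathsf s\,n&\to^*\kappa_n:=\lambda c.c\,(\lambda z.v_n)\,(\lambda z.\mathsf s(\lambda z.n))\,(\lambda a\lambda b\lambda u.\pr{n,I}),\qquad v_n:=\lambda k.\pr{n,\mathsf wk},\\
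\mathsf w\,K&\to^*K\,(\lambda a\lambda b.\pr{a,b})\,\bigl(\lambda a\lambda b.\mathsf w\,b\,(\lambda m\lambda l.\pr{m,\lambda z.a(\mathsf sm),l})\bigr).
\end{align*}
Such terms exist. If the two right sides are $G_i(\mathsf s,\mathsf w,y)$, with $y$ the argument, put
\[X_i=\lambda p\lambda q\lambda y.G_i(\lambda y.ppqy,\lambda y.qpqy,y),\qquad \mathsf s=\lambda y.X_1X_1X_2y,\qquad \mathsf w=\lambda y.X_2X_1X_2y.\]
Direct calculation gives $\kappa_n\st\to^*v_n$, $\kappa_n\sff\to^*\kappa_{n+1}$ and $\mathsf w\kappa_n\to^*\pr{n,I}$. Induction on $m$ then gives
\begin{equation}\label{eq:read}
v_j\pr{S_1,\dots,S_m,\kappa_p}\to^*\pr{j,p,\lambda z.S_1\kappa_p,\dots,\lambda z.S_m\kappa_p,I}.
\end{equation}
On pre-normal terms with free variables among $x_0,\dots,x_{n-1}$, define the homomorphic map
\[\code_n(\lambda x_n\dots\lambda x_{p-1}.x_jN_1\cdots N_m)=\pr{j,p,\lambda z.\code_pN_1,\dots,\lambda z.\code_pN_m,I}.\]
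It is injective up to AC and sends normal terms to normal terms. By induction on $N$, using $\kappa_n\sff^i\st\to^*v_{n+i}$, $\widehat{\kappa_n\sff^i}\to^*\kappa_{n+i}$ and~\eqref{eq:read}, we obtain
\[(N^\flat[x_j:=v_j]_{j<n})\,\kappa_n\to^*\code_nN.\]

Suppose that $M$ has normal form $N$, and take $N'$ as in (1). If $N'\ne0$, the sum $N'^\flat+\lambda k.0$ is closed and normal, so (Left) applies and $\mathcal T(M)\to^*\code_0N'$. If $N'=0$, factor the sum first, with the same outcome. All summands in $\code_0N'$ are closed. Applying (Fac) and (Unit) from the inside out therefore reaches $\code_0N$.

If $M$ has no normal form, neither has $\tn M$. The side conditions then block (Left) and (Fac) on $\tn M+\lambda k.0$ and on all its reducts. The argument stays pure, so (Right) does not apply either. Hence $\mathcal T(M)$ has no normal form.

(3) After expansion, each rule of $\La$ follows from $\beta$, (AC), $0+M\to M$ and the scalar-free linearity rules. Theorem~\ref{thm:ns} translates these into steps of \lineal. The converse follows from Theorem~\ref{thm:nc}, since $\Lb$ contains \lineal\ and $M\simeq\widetilde M$.
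\end{proof}

Wherever the confluence theorem for \lineal~\cite{AD} applies, the normal form in (2) is unique, so $\mathcal T$ is an exact simulation on closed terms. None of our proofs uses that theorem.

\begin{remark}
In (1), equality up to the module axioms is unavoidable when $\mathbb Q_{\ge0}\subseteq R$. Suppose that an injection $\Psi$ from normal forms to terms up to AC commutes with the substitution of variables for variables. By injectivity, $\Psi(\frac1nx_1+\dots+\frac1nx_n)$ contains every $x_i$. It becomes $\Psi(x)$ when they are identified. So $\Psi(x)$ would contain $n$ occurrences of $x$ for every $n$.
\end{remark}

The opposite direction fails, because \lineal\ can test whether a scalar equals $1$.

\begin{theorem}[Impossibility]\label{thm:no}
Let $R$ be uncountable with all nonzero elements invertible, for example $\mathbb R_{\ge0}$ or $\mathbb C$. Let $R'$ be positive without zero divisors. No compositional translation from \lineal\ over $R$ to \alg\ over $R'$ preserves and reflects the existence of a normal form for closed terms. The same holds if \lineal\ is replaced by $\wl^\to$ with reduction in all contexts.
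\end{theorem}
\begin{proof}
The \emph{skeleton} of a term or context over $R'$ is obtained by replacing each nonzero scalar by $1$. By Lemma~\ref{lem:full}, a term has a normal form in \alg\ if and only if it reduces to a pre-normal term without (Unit) and (Fac). Since $R'$ has no zero divisors, such a reduction can be replayed on any term with the same skeleton. So normalisability depends only on the skeleton.

There are countably many skeletons. For any compositional translation, there are thus distinct nonzero $\alpha,\beta\in R$ whose constructors are translated by contexts with the same skeleton. Put
\[M_\gamma=\lambda x.\bigl(\alpha^{-1}\cdot(\gamma\cdot\Delta)\bigr)\Delta,\qquad \Delta=\lambda y.yyx.\]
The translations of $M_\alpha$ and $M_\beta$ have the same skeleton.

The term $M_\beta$ reduces to $\lambda x.(\varepsilon\cdot\Delta)\Delta$ with $\varepsilon\notin\{0,1\}$. This is normal in \lineal, because $\Delta$ is not closed. In $M_\alpha$, the function part stays reducible until it becomes $\Delta$. The only reduction from there is $\lambda x.\Delta\Delta\to\lambda x.\Delta\Delta x\to\cdots$. So exactly one of the two terms has a normal form.

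For $\wl^\to$ in all contexts, use $\lambda x.(\alpha^{-1}\cdot(\gamma\cdot\delta))(\delta+xx)$ instead. The argument is not a value, so the application distributes only if $\gamma=\alpha$. It then produces the summand $\Omega$, which can never be removed.
\end{proof}

\subsection{The remaining simulations}\label{sec:weak}

\begin{theorem}\label{thm:weak}
Let $R$ have no zero divisors. The languages $\wa^\to$, $\wa^=$, $\wl^\to$, $\wl^=$ and $\lineal^*$ simulate one another exactly on closed terms if and only if $R$ is positive.
\end{theorem}

Write $(\lambda x.P)\bullet N=P[x:=N]$. We define three partial maps $e_a,e_\ell,e_p$ from closed terms to vectors of closed abstractions. They are the least maps satisfying
\[e(B)=B,\quad e(0)=e(0\cdot M)=0,\quad e(\alpha\cdot M)=\alpha e(M)\ \ (\alpha\ne0),\quad e(M+N)=e(M)+e(N)\]
and the following clauses, where $u=e(M)$, $w=e(N)$, and sums range over supports.
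\begin{itemize}
\item $e_a(MN)=\sum_Bu_B\,e_a(B\bullet N)$, which requires $u$ to be defined.
\item $e_\ell(MN)=\sum_{B,B'}u_Bw_{B'}\,e_\ell(B\bullet B')$, which requires $u$ and $w$ to be defined.
\item $e_p$ has the clause of $e_\ell$, and also $e_p(MN)=0$ as soon as $u=0$ or $w=0$.
\end{itemize}

\begin{lemma}\label{lem:big}
Let $R$ have no zero divisors. A closed term $M$ has the result $v$ in $\lineal^*$ if and only if $e_p(M)=v$. If $R$ is positive, the same holds for both versions of $\wa$ with $e_a$, and for both versions of $\wl$ with $e_\ell$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:big}. \end{proof}

Call a term \emph{indifferent} if all its arguments are base terms. This class is closed under substitution of its base terms, and the three evaluators agree on it. We write $e$ for their common restriction. It suffices to translate each evaluator into this class.

The hard case is $e_p$, since either operand may annihilate an application while the other diverges. We run both operands one step at a time. Put
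\begin{align*}
\mathsf{now}(B)&=\lambda d\lambda s.dB,\qquad \mathsf{later}(M)=\lambda d\lambda s.s(\lambda z.M),\qquad U=\lambda r\lambda m.mI\,I\,(\lambda m'.rrm'),\\
Z&=\lambda r\lambda m\lambda n.\,mI\ \bigl(\lambda f.nI\,(\lambda a.\mathsf{later}(fa))\,(\lambda n'.\mathsf{later}(rr(\lambda z.\mathsf{now}(f))n'))\bigr)\\
&\qquad\qquad\bigl(\lambda m'.nI\,(\lambda a.\mathsf{later}(rrm'(\lambda z.\mathsf{now}(a))))\,(\lambda n'.\mathsf{later}(rrm'n'))\bigr).
\end{align*}
Let $[\cdot]_p$ be homomorphic, with $[B]_p=\mathsf{now}(\Psi B)$ and $[MN]_p=ZZ(\lambda z.[M]_p)(\lambda z.[N]_p)$. Here $\Psi x=x$ and $\Psi(\lambda x.M)=\lambda x.[M]_p$, and we extend $\Psi$ linearly to vectors.

\begin{lemma}\label{lem:par}
Let $R$ be positive without zero divisors. For closed $M$, the vectors $e(UU(\lambda z.[M]_p))$ and $\Psi(e_p(M))$ are equal or both undefined.
\end{lemma}
\begin{proof} See Appendix~\ref{app:par}. \end{proof}

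\begin{proof}[Proof of Theorem~\ref{thm:weak}]
If $R$ is not positive, \eqref{eq:two} gives a closed term with two results in $\wa^\to$. By Lemma~\ref{lem:big}, no closed term has two results in $\lineal^*$. So no exact simulation exists in that direction.

Let $R$ be positive. Lemma~\ref{lem:par} handles $e_p$. For $e_a$, use thunks:
\[\begin{array}{lll}
[x]_a=x & [\lambda x.M]_a=\lambda z\lambda x.[M]_aI & [MN]_a=\lambda z.[M]_aI[N]_a\\
{}[0]_a=\lambda z.0\quad & [\alpha\cdot M]_a=\lambda z.\alpha\cdot([M]_aI)\quad & [M+N]_a=\lambda z.([M]_aI+[N]_aI).
\end{array}\]
We have $[M[x:=N]]_a=[M]_a[x:=[N]_a]$. After one $\beta$ step, the clauses for $e([M]_aI)$ are therefore those for $e_a(M)$, with $\lambda x.P$ replaced by $\lambda x.[P]_aI$. Induction on the evaluation, in each direction, shows that results correspond.

For $e_\ell$, take the homomorphic map with $[x]_\ell=\lambda k.kx$, $[\lambda x.M]_\ell=\lambda k.k(\lambda x.[M]_\ell)$ and
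\[[MN]_\ell=[M]_\ell(\lambda f.[N]_\ell f)+[N]_\ell(\lambda a.0).\]
The first summand computes the double sum defining $e_\ell(MN)$. The second contributes $0$, and forces $N$ to terminate even if $M$ evaluates to $0$. The same two inductions show that $e([M]_\ell)$ and $[e_\ell(M)]_\ell$ are equal or both undefined.

The three translations are injective, compositional, and produce indifferent terms. Lemma~\ref{lem:big} concludes the proof.
\end{proof}

\section{Discussion and perspectives}\label{sec:disc}

Positivity of the scalars replaces the confluence and normalisation hypotheses of~\cite{ADPTV}, and it cannot be weakened. Reduction under $\lambda$ and linearity of abstraction do not prevent a CPS simulation. Among the original calculi, \lineal\ simulates \alg, while its side conditions rule out the converse over the nonnegative reals.

Three questions are not settled here. We do not know whether Theorem~\ref{thm:weak} extends to semirings with zero divisors. We have not characterised the semirings, beyond $\mathbb N$, for which the convertibility of \alg\ embeds into that of \lineal\ itself. Finally, over a field $\lineal^*$ cannot simulate $\wa^\to$ exactly, but an exact simulation in the other direction may exist.

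\appendix
\section{Detailed proofs}

\subsection{Proof of Lemma~\ref{lem:dev}}\label{app:dev}

The relation $\Rightarrow$ is reflexive and closed under linear combinations. In call-by-value, a base term $\triangleright$-reduces only to base terms, so a linear position stays linear. Expanding the linear positions therefore shows that $\Rightarrow$ is compatible with every constructor.

Suppose that $\rho\Rightarrow\rho'$ and $\tau\Rightarrow\tau'$. In call-by-value, suppose also that $\tau$ is a base term and $\tau\triangleright\tau'$. Then
\[\text{(a)}\ \ (\lambda x.\rho)\tau\Rightarrow\rho'[x:=\tau'],\qquad\qquad\text{(b)}\ \ \rho[x:=\tau]\Rightarrow\rho'[x:=\tau'].\]
Statement (a) is the redex clause, applied in $\La$ to each summand of $\rho$. Statement (b) follows by induction on the derivation of $\rho\Rightarrow\rho'$, using (a) for the redex clause and compatibility for the others. In call-by-value, this induction and the next one give $\triangleright$ on base terms, as (a) requires.

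Next, $s\triangleright\sigma$ implies $\sigma\Rightarrow\dev s$, by induction on the derivation. If $s$ is not a redex, use compatibility. If it is a redex left uncontracted, use (a). If it is contracted, use (b). By linearity,
\begin{equation}\label{eq:tri}
\sigma\Rightarrow\tau\quad\text{implies}\quad\tau\Rightarrow\dev\sigma.
\end{equation}
Thus $\Rightarrow$ is confluent. A $\beta$ step $M\to N$ gives $\can M\Rightarrow\can N$, by (a) and compatibility. This proves (1).

Applying~\eqref{eq:tri} twice shows that $\dev$ preserves $\Rightarrow$. If $\sigma\Rightarrow\sigma_1\Rightarrow^{n-1}\tau$, induction gives $\tau\Rightarrow^*\dev^{n-1}\sigma_1\Rightarrow\dev^n\sigma$. This proves (2).

For (3), the canonical form of a simple term is simple, has the same outer constructor, and is a $\beta$-redex exactly when the term is. So contracting all $\beta$-redexes of a distributed term $P$, from the inside out, gives a term with canonical form $\dev(\can P)$. Distribute this term and repeat. \qed

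\subsection{Proof of Lemma~\ref{lem:weak}}\label{app:fuel}

We use vectors over the base terms and one more symbol $\bot$. A vector $u$ is \emph{total} if $u_\bot=0$. We define $\ev_n(M)$ by induction on $n$ and then on $M$. It is homomorphic, and $\ev_n(B)=B$.

Put $c_n(\lambda x.P,N)=\ev_{n-1}(P[x:=N])$ for $n>0$, and $c_n(B,N)=\bot$ if $n=0$ or $B$ is a variable. Let $u=\ev_n(M)$ and $w=\ev_n(N)$. For $\wa$, put
\[\ev_n(MN)=u_\bot\bot+\sum_Bu_B\,c_n(B,N).\]
For $\wl$, call the application \emph{enabled} if $N$ is a value, or $u$ is a single base term with coefficient $1$, or $u$ and $w$ are both total. Put $\ev_n(MN)=\bot$ if it is not enabled, and otherwise
\[\ev_n(MN)=u_\bot\bot+\sum_Bu_B\Bigl(w_\bot\bot+\sum_{B'}w_{B'}\,c_n(B,B')\Bigr).\]

\emph{Algebraic steps preserve $\ev_n$.} In $\wl$, the applications in (Left) and (Right) are enabled, and the formulas are linear in the relevant operand. For a step in $V[\ ]$, the vector $u$ is total, so enabledness depends only on $u$ and $w$. The other cases are immediate.

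\emph{$\beta$ steps.} Write $u\sqsubseteq u'$ if $\gamma u_\bot=0$ implies $\gamma u=\gamma u'$, for every $\gamma\in R$. This is a preorder with least element $\bot$, and a total vector is below only itself. By positivity it is compatible with linear combinations.

The application formulas are monotone in $u$, $w$ and $c_n$. To see this for $\wl$, note first that an enabled application stays enabled. If $\gamma$ annihilates the coefficient of $\bot$, positivity gives
\[\gamma u_\bot=0,\qquad \gamma u_Bw_\bot=0,\qquad \gamma u_Bw_{B'}\,c_n(B,B')_\bot=0.\]
So the products $\gamma u$, $\gamma u_Bw$ and $\gamma u_Bw_{B'}c_n(B,B')$ do not change when the data increase. The case of $\wa$ is the same without $w$.

By induction, $\ev_n(M)\sqsubseteq\ev_{n+1}(M)$. Also, a $\beta$ step $M\to N$ gives $\ev_n(N)\sqsubseteq\ev_{n+1}(M)$: this is an equality at the root, and contexts are monotone. Hence, if $v$ is a result of $M$ under algebraic equality, then $\ev_n(M)=v$ for all large $n$. In particular, $v$ is unique.

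\emph{Oriented reduction realises $\ev_n$.} We claim that $M$ reduces to a combination of base terms and marked terms, which denotes $\ev_n(M)$ when the marked terms are replaced by $\bot$. If this vector is total, positivity forces each marked leaf to have weight $0$. Module rules then erase those leaves and collect the others. So the claim implies the lemma.

We prove the claim by induction on $n$ and then on the term. Only applications $MN$ need attention. Mark an application that is not enabled. Otherwise reduce $M$ by the induction hypothesis, collecting its leaves if $u$ is total. In $\wl$, if $u$ and $w$ are total, also reduce $N$ to a value. Now either the function is a base term, or (Left) is available and distributes over it. Mark the applications with a marked head. In $\wl$, reduce the argument of each remaining $BN$, distribute by (Right), and mark the applications with a marked argument. Finally, mark a remaining application if $n=0$ or its head is a variable. Contract the others and use the hypothesis for $n-1$. \qed

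\subsection{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

Write $M\succeq N$ if $M\simeq N$ in $\La$ and every free variable of $N$ is free in $M$. This preorder contains reduction and is compatible with constructors and substitution. Extend $\simeq$ and $\succeq$ entry by entry to frames with the same length, base and index.

We enlarge the grammar of Section~\ref{sec:n} on canonical terms of $\Lb$. The body $J$ of $\lambda c.J$ and the body $S$ of $\lambda b.S$ may now be \emph{mixtures}. A mixture is a vector $\mu=\sum a_iX_i$ such that the $a_i$ are nonzero with sum $1$, and the $X_i$ have the required class and pairwise convertible readings. Its reading is $\sum a_i\cdot|X_i|$, entry by entry for frames. Thus $|\mu|\succeq|X_i|$ for each $i$.

The classes remain unambiguous, and well-formedness is defined as before. Merging equal summands changes a reading only up to $\succeq$ in both directions. Erasing a summand of coefficient $0$ decreases it. Convertibility is stable under substitution, so Lemma~\ref{lem:subst} preserves mixtures and holds up to such mergers. The analysis of step~\eqref{eq:main} in Lemma~\ref{lem:ninv} therefore remains valid, with $\succeq$ in place of $\to^*$.

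\emph{Claim.} Let $X$ be a well-formed simple term of a class other than $C$, and let $X\triangleright\sigma$. Then $\sigma=\sum a_iX_i$ with $\sum a_i=1$, where each $X_i$ is well formed, has the class of $X$, and satisfies $|X|\succeq|X_i|$.

First suppose that the claim holds for the summands of a mixture $\mu$, and that $\mu\Rightarrow\mu'$. By positivity, the decomposition of $\mu$ used in this step involves only its summands, once zero coefficients are discarded. Its coefficients add up to $1$. Hence $\mu'$ is a mixture of well-formed terms and $|\mu|\succeq|\mu'|$.

We now prove the claim by induction on $X$.
\begin{itemize}
\item Variables are immediate. The case $\lambda c.\mu$ is the observation just made.
\item Let $X$ be an application, of class $H$, $E$ or $J$. Apply the induction hypothesis to its constituents and expand by bilinearity. Abstractions reduce to single abstractions, and we obtain a vector of the required form. The step may also contract one redex of the list~\eqref{eq:proj}. The redexes $(\lambda c.\mu)u$ and $(\lambda b.\mu)K$ give $\mu[c:=u]$ and $\mu$. These have the required form because $|\mu|\succeq|X_i|$ for each summand $X_i$ of $\mu$. The other contractions do not change the reading.
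\item Let $X=\lambda j.C$. By positivity it suffices to treat each summand $HK$ of $C$. Reducing $H$ and $K$ gives $\sum a_iH_iK'$, with $\sum a_i=1$ and $|HK|\succeq|H_iK'|$. If $HK$ is a redex and is contracted, this is followed by one step~\eqref{eq:main}. In both cases the reading decreases and the new leaves are based at $j$. So (W1) and (W2) persist.
\end{itemize}

The term $\can\tn M$ is well formed and $M\succeq|\can\tn M|$, by Lemma~\ref{lem:ninv}. By the claim, each of its $\Rightarrow^*$-reducts is a mixture of terms $S$ with $M\simeq|S|$. The same holds for $N$. A common reduct has a summand $S$, since $1\ne0$. Then $M\simeq|S|\simeq N$. \qed

\subsection{Proof of Lemma~\ref{lem:big}}\label{app:big}

By induction, a closed normal term of $\lineal^*$ is $0$ or a sum of distinct abstractions with nonzero coefficients. Indeed, an application of two such terms always reduces.

Each rule of $\lineal^*$ preserves both the definedness and the value of $e_p$. For (Sim) and the scalar cases of linearity, use the absence of zero divisors. In (Fac), the repeated term is a value. In the sum cases of linearity, the two summands are values with disjoint nonempty supports, so both sides make the same recursive calls. The other rules and the contexts are immediate. Hence any result of $M$ equals $e_p(M)$.

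Conversely, if $e_p(M)=v$, then $M$ reduces to the normal value denoting $v$, by induction on the evaluation. For an application, either reduce one operand to $0$, or normalise both operands, distribute, contract the redexes and use the induction hypothesis.

Now let $R$ also be positive. A linear combination of vectors is total exactly when each vector with a nonzero coefficient is total. In $\wl$, totality of $\ev_n(MN)$ also forces $u$ and $w$ to be total, in each of the three enabled cases. So a total $\ev_n(M)$ equals $e_a(M)$, respectively $e_\ell(M)$, by induction on $n$ and $M$. Conversely, by induction on the evaluation, a defined $e_a(M)$ or $e_\ell(M)$ equals $\ev_n(M)$ for all large $n$. Conclude by Appendix~\ref{app:fuel}. \qed

\subsection{Proof of Lemma~\ref{lem:par}}\label{app:par}

For closed abstractions $B,B'$, add a formal call $B\diamond B'$, with $[B\diamond B']_p=\Psi B\,\Psi B'$. We consider the terms built by application from ordinary closed terms and formal calls.

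A \emph{state} $X$ is either a closed abstraction $B$, called \emph{finished}, or a symbol $\lceil M\rceil$, called \emph{pending}. These are encoded by $\mathsf{now}(\Psi B)$ and $\mathsf{later}([M]_p)$. Write $X^-$ for the underlying term. Define a bilinear product by $B\odot B'=\lceil B\diamond B'\rceil$, and by $X\odot X'=\lceil X^-X'^-\rceil$ if either state is pending. Let $\partial$ be the homomorphic map from terms to vectors of states with
\[\partial B=B,\qquad \partial(MN)=\partial M\odot\partial N,\qquad \partial(B\diamond B')=\partial(B\bullet B').\]
It is defined everywhere, since $B\bullet B'$ contains no formal call. By induction along this definition, $e([M]_p)$ is the encoding of $\partial M$. The four branches of $Z$ are the four cases of $\odot$.

Extend $\partial$ linearly to vectors of states by $\partial X=\partial(X^-)$, and put $M_i=\partial^i\lceil M\rceil$. Say that $M$ \emph{stops at time $i$} if $M_i$ has no pending state. The sequence is then constant from $i$ on. The term $UU$ returns $\Psi B$ on a finished state $B$, and calls itself on a pending state. By the hypotheses on $R$, no weights cancel. So $e(UU(\lambda z.[M]_p))$ is defined exactly when $M$ stops at some time $i$, and it then equals $\Psi(M_i)$.

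It remains to compare stopping with $e_p$. For $i\ge1$, the map $M\mapsto M_i$ is homomorphic and $(B\diamond B')_i=(B\bullet B')_i$. If $X$ or $X'$ is pending, then $\partial(X\odot X')=\partial X\odot\partial X'$. Induction on $i$ gives
\begin{equation}\label{eq:lock}
(MN)_i=\sum_{\substack{X,X'\\\text{not both finished}}}M_i(X)N_i(X')\,X\odot X'+\sum_{B,B'}\sum_{j=1}^ig_j(B,B')\,(B\diamond B')_{i-j}.
\end{equation}
Here $g_j(B,B')$ is the weight of the pairs of states that first become the finished pair $(B,B')$ at time $j$. Thus $\sum_{j\le i}g_j(B,B')=M_i(B)N_i(B')$.

If $e_p(L)=v$, then $L$ stops with value $v$, by induction on the evaluation. Consider $L=MN$, the other cases being immediate. If one operand stops with value $0$, all $g_j$ vanish by positivity, and~\eqref{eq:lock} is eventually $0$. Otherwise both operands stop. The first sum and $g_j$ then vanish at large times, and the finitely many calls in the second sum stop by the induction hypothesis. Their weighted sum is $e_p(MN)$.

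Conversely, suppose that $L$ stops at time $i$. We show that $e_p(L)$ is defined, by induction on $i$ and then on $L$. Combinations are immediate from the hypotheses on $R$. For $L=MN$, every $X\odot X'$ is pending, so the first sum in~\eqref{eq:lock} is zero. Hence $M_i=0$, or $N_i=0$, or both operands stop at time $i$. In the first two cases, the induction hypothesis and the previous paragraph give $e_p(MN)=0$. In the third, they give $e_p(M)=M_i$ and $e_p(N)=N_i$. For $B$ and $B'$ in the supports of these vectors, some $g_j(B,B')$ is nonzero. So $B\bullet B'$ stops at time $i-j<i$, and $e_p(B\bullet B')$ is defined. \qed

\end{document}
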